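\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\DA}{\mathrm{DA}^{\ell}}

\begin{document}

\title{What revealing the school choice lottery guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Zhang showed that, when students rank schools identically and may list only $\ell$ of them, revealing lottery numbers gives every student an equal share of every school. We determine how much of this share survives under arbitrary preferences and priorities. Telling each student her own number guarantees her the fraction $\ell/(\ell+1)$ of its value, and no disclosure policy guarantees more. Concealing the lottery guarantees at most $23/27$, however large $\ell$ is. In large symmetric markets with independent preferences, the worst-case loss is asymptotic to $(\ln 2)/\ell$ under revelation, which is again optimal, and to $1/\sqrt{e\ell}$ under concealment.
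\end{abstract}

\section{Introduction}

A student who may apply to only a few schools needs to know which of them are within reach. When priority ties are broken by lottery, much of the answer lies in her lottery number. A district can disclose this number before applications are due (the \textbf{Reveal policy}) or withhold it (the \textbf{Cover policy}).

Huang and Zhang \cite{HZ} (HZ hereafter) compare these policies under deferred acceptance (DA) with lists of length $\ell$. Their main result assumes that all $n$ students rank the schools in the same way and are tied at every school. Reveal then assigns each student to a school with $q_s$ seats with probability $q_s/n$, whereas Cover yields a stochastically dominated assignment ex ante. The common ranking is essential. Naghizadeh and Wang \cite{NW} show that Reveal can lower the match rate once rankings differ, so the comparison cannot be extended market by market.

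This paper extends HZ's result in the form of a guarantee to each student. Call the value of the assignment $(q_s/n)_s$ to a student her \emph{share}. Under nontrivial priorities, we count only the seats that higher-priority students cannot claim. Unconstrained DA always gives a student at least her share. We ask what fraction of it she is sure to receive when lists are constrained. Table \ref{tab} gives the answers.

\begin{table}[ht]
\centering
\caption{Fraction of her share guaranteed to every student}\label{tab}
\medskip
\begin{tabular}{lcc}
\toprule
Markets & Reveal & Cover\\
\midrule
All preferences and priorities & $\frac{\ell}{\ell+1}$ & $\le\min\{\frac{\ell+2}{\ell+5},\frac{23}{27}\}$\\[6pt]
Symmetric, $n\to\infty$ & $r_\ell=1-\frac{\ln 2+o(1)}{\ell}$ & $1-\frac{1+o(1)}{\sqrt{e\ell}}$\\[6pt]
Symmetric, all capacities $\to\infty$ & $1$ & $\le\frac{\ell}{\ell+1}$\\
\bottomrule
\end{tabular}

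\smallskip
{\footnotesize \textit{Notes:} $r_\ell$ solves $\int_0^{r_\ell}dx/(1-x^\ell)=1$. The $o(1)$ terms refer to $\ell\to\infty$.}
\end{table}

Our first model allows any finite market, any correlation among preferences, and any weak priorities. The main result, Proposition \ref{p:reveal}, shows that a student who knows her number can secure $\ell/(\ell+1)$ of her share without knowing anything about the others' preferences or behavior. Further information about the lottery, such as HZ's RevealMore statistics, cannot raise this constant. Longer lists are no substitute for disclosure: Reveal with six choices has a better guarantee than Cover with any fixed number of choices.

Our second model is HZ's common priority model without the common ranking. We call it \emph{symmetric}, since types are independent and identically distributed (i.i.d.)\ and equilibria are symmetric. The large-market guarantee of Reveal rises to $r_\ell$, which is again the best that any policy offers. Cover needs lists of length about $0.77\ell^2$ to match it. This gives a worst-case answer to HZ's question of how disclosure compares with longer lists. When schools are large, Reveal delivers almost the full share under every preference distribution, and Cover does not.

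The gap has a simple source. An uninformed student must spread her list over all the lottery numbers she might draw. An informed student can spend her whole list on hedging against the preferences of those ahead of her.

\paragraph{Related literature}
The closest papers are \cite{HZ} and \cite{NW}. The latter studies the gaps between the policies in match rate and total welfare, as well as the disclosure of blocks of lottery numbers. Its theorems concern lists of length one and single-seat schools, and it treats longer lists by simulation. Our bounds concern individual students and cover all list lengths and capacities. Artemov and Pan \cite{AP} study how disclosing priorities affects information acquisition. Equilibria of constrained DA are studied in \cite{HK,BST,GMM}, and optimal lists for given beliefs in \cite{AS}.

We borrow several ideas. The benchmark is the equal-division bound familiar from random assignment \cite{BM}. The argument that a student can imitate the population's strategy comes from Abdulkadiro\u{g}lu, Che and Yasuda \cite{ACY}. The constant $r_\ell$ is the limiting match rate for uniformly random lists, analyzed by Faenza and Vuorinen \cite{FV} (see also \cite{Arn}). Our contribution is that it bounds every type's payoff under every preference distribution. The worst symmetric market for Cover adapts multilevel and funnel hashing \cite{BK,KHK,FKK}.

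\section{Two models}

\subsection{General priority model}

There are $n$ students and a set $S$ of schools with capacities $q_s\ge1$, where $\sum_s q_s=n$. Each student privately observes her type, which determines a utility vector $v\in[0,\infty)^S$. Being unmatched is worth $0$. The profile of types has an arbitrary distribution with finite support. Each school has a known weak priority order. Ties are broken by one uniformly random bijection $\pi$ from students to $\{1,\dots,n\}$, independent of types, with smaller numbers favored. Students list at most $\ell$ schools, and student-proposing DA is run on these lists. We write $\DA$ for this mechanism.

A \emph{disclosure policy} sends each student a signal that depends only on the lottery, before she submits her list. Reveal sends $\pi(i)$ to student $i$, and Cover sends nothing. A student's \emph{payoff} is her interim expected utility, conditional on her type but not on the lottery.

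Let $q_s^i$ be $q_s$ minus the number of students with strictly higher priority than $i$ at $s$ before tie-breaking, or zero if this is negative. We say that $s$ has $q_s^i$ \emph{unreserved seats} for $i$. Her \emph{share} is
\[
b=\frac1n\sum_{s}q_s^i v_s .
\]
If everyone is tied, then $q_s^i=q_s$. The \emph{guarantee} of a policy is the largest $c$ such that every type of every student has payoff at least $cb$, in every Bayesian Nash equilibrium (BNE) of every market.

We first show that a lottery number limits how many seats can be out of reach.

\begin{lemma}\label{l:menu}
Fix $\pi$ and the lists of all students other than $i$. There is a set $C\subseteq S$ such that every list gives $i$ its highest-ranked member of $C$, or nothing if it contains none. Moreover, $\sum_{s\notin C}q_s^i\le\pi(i)-1$.
\end{lemma}

\begin{proof}
Let $C$ be the set of schools that $i$ obtains with some list of any length. The first claim holds because DA with unrestricted lists is strategy-proof for students \cite{DF,Roth}. Now let $i$ list all schools outside $C$. She is unmatched. By stability, each $s\notin C$ is filled with students who precede her after tie-breaking. At least $q_s^i$ of them are tied with her at $s$, and so have smaller lottery numbers. No student attends two schools, which gives the bound.
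\end{proof}

With an unconstrained list, a student with number $t$ therefore does at least as well as her $t$-th best unreserved seat. Averaging over $t$ gives $b$. With a short list she must guess which seats remain. The next lemma shows how to do so.

\begin{lemma}\label{l:sample}
Let $w_1,\dots,w_N>0$, and for $p\ge0$ put
\[
D(p)=\sum_{j:\,w_j>p}\Big(1-\frac p{w_j}\Big)^{1/\ell}.
\]
For each integer $k\ge0$ there are a number $G(k)\ge0$ with $D(G(k))\le k$ and a random set $\Lambda$ of at most $\ell$ indices such that
\[
\E\max_{j\in\Lambda\setminus F}w_j\ge G(k)\qquad\text{for every set $F$ with }|F|\le k .
\]
The maximum over the empty set is $0$.
\end{lemma}

\begin{proof}
If $k\ge N$, take $G(k)=0$. If $k=0$, take $G(0)=\max_jw_j$ and let $\Lambda$ contain a maximizer. Suppose that $0<k<N$. We define $0=p_0<p_1<\dots<p_\ell$ so that each $J_a=\{j:w_j>p_a\}$ has more than $k$ elements and
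\begin{equation}\label{e:level}
\sum_{j\in J_a}\frac{w_j-p_a}{w_j-p_{a-1}}=k\qquad(a=1,\dots,\ell).
\end{equation}
As $p_a$ rises from $p_{a-1}$ to $\max_jw_j$, the left side falls continuously from $|J_{a-1}|>k$ to $0$. So a solution exists. Each term is then below one, so $|J_a|>k$.

Let $Z_a=\sum_{j\in J_a}1/(w_j-p_{a-1})$. Equation \eqref{e:level} says that $p_a-p_{a-1}=(|J_a|-k)/Z_a$. Draw $j_1,\dots,j_\ell$ independently, with $j_a=j\in J_a$ having probability $1/(Z_a(w_j-p_{a-1}))$. Let $\Lambda$ be the set of draws.

Fix $F$ with $|F|\le k$. We claim that the best of the first $a$ draws outside $F$ has expected value at least $p_a$. This is trivial for $a=0$. For $a\ge1$, use $j_a$ if it lies outside $F$, and use the earlier draws otherwise. By induction and independence, the expected value is at least
\[
p_{a-1}+\sum_{j\in J_a\setminus F}\frac{w_j-p_{a-1}}{Z_a(w_j-p_{a-1})}\ \ge\ p_{a-1}+\frac{|J_a|-k}{Z_a}=p_a .
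\]

Set $G(k)=p_\ell$. Each $j\in J_\ell$ belongs to every $J_a$, and its $\ell$ ratios in \eqref{e:level} have product $1-p_\ell/w_j$. The inequality of arithmetic and geometric means gives
\[
D(p_\ell)\le\frac1\ell\sum_{a=1}^\ell\sum_{j\in J_\ell}\frac{w_j-p_a}{w_j-p_{a-1}}\le k.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:reveal}
In the general priority model:\\
(1) Under Reveal, every student has a strategy with payoff at least $\frac{\ell}{\ell+1}b$ against all strategies of the others. It uses only her utilities, the numbers $q_s^i$, and her lottery number. Hence her payoff is at least $\frac{\ell}{\ell+1}b$ in every BNE. The same holds under any policy that discloses more.\\
(2) No disclosure policy has a guarantee above $\frac{\ell}{\ell+1}$, even if all students are tied.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_N$ be the values of her unreserved seats, omitting zeros. Then $N\le n$ and $\sum_jw_j=nb$. When her number is $k+1$, she draws $\Lambda$ as in Lemma \ref{l:sample} and lists the corresponding schools in decreasing order of value. By Lemma \ref{l:menu}, at most $k$ of the $N$ seats belong to schools outside $C$. The set $C$ does not depend on her draw, so she expects at least $G(k)$.

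Since $D$ is nonincreasing, $G(k)>p$ whenever $k<D(p)$. Since $D(p)\le n$, at least $D(p)$ of the integers $k=0,\dots,n-1$ satisfy this. Her number is uniform, so her payoff is at least
\[
\frac1n\sum_{k=0}^{n-1}G(k)\ge\frac1n\int_0^\infty D(p)\,dp=\frac1n\sum_j\frac{\ell}{\ell+1}w_j=\frac{\ell}{\ell+1}b .
\]
Part (2) follows from Example \ref{x:tight}.
\end{proof}

\begin{example}\label{x:tight}
There are $n>\ell$ single-seat schools, and everyone is tied. Student $1$ values every school at $1$, so $b=1$. The others receive distinct favorite schools through a uniformly random injection. They value only their favorites and list them, which is weakly dominant. If $\pi(1)=k+1$, the schools taken before her turn form a uniformly random $k$-set, whatever else she learns about the lottery. Under every policy, her best payoff is
\[
1-\frac1n\sum_{k=0}^{n-1}\binom k\ell\Big/\binom n\ell=\frac{\ell}{\ell+1}\Big(1+\frac1n\Big).
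\]
So Proposition \ref{p:reveal} is tight within a factor $1+1/n$ for every market size.
\end{example}

Proposition \ref{p:reveal} covers HZ's neighborhood model, in which $n_s<q_s$ students have priority at $s$. A student with no neighborhood school secures $\frac{\ell}{\ell+1}\sum_s(q_s-n_s)v_s/n$. A neighbor of $s^*$ can keep her last slot for $s^*$, which always admits her. Applying the proposition to the other slots and the utilities $(v_s-v_{s^*})_+$, she secures
\[
v_{s^*}+\frac{\ell-1}{\ell}\sum_s\frac{q_s-n_s}{n}(v_s-v_{s^*})_+ .
\]

We turn to Cover. All our upper bounds for it use the following construction.

\paragraph{Tiered markets.}
Everyone is tied, so $\DA$ is serial dictatorship in lottery order. We say that the student with number $t$ arrives at time $t/n$, and that a school is \emph{open} while it has an empty seat. Fix a small rational $\eta>0$. There are $H$ upper tiers of schools. Tier $a$ has $\tau_an$ seats, where $\tau_a=\eta^{H+1-a}$. Put $T_a=\tau_1+\dots+\tau_a$. The remaining $(1-T_H)n$ seats form the bottom tier.

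A \emph{target} student values each school in tier $a$ at $c_a/\tau_a$ and each bottom school at $c_0$. The other students are \emph{ordinary}. Each values at most $\ell$ schools positively, prefers tier $1$ to tier $2$ and so on, with the bottom last, and lists these schools truthfully. This is weakly dominant by Lemma \ref{l:menu}. Upper tiers are of two kinds.
\begin{itemize}
\item A \emph{single} tier is one school, which every ordinary student values.
\item A \emph{double} tier has $3M$ schools of equal size. A uniformly random set of $2M$ of them is \emph{popular}, and the target does not know this set. Each ordinary student independently values one uniformly random popular school and, below it, one uniformly random unpopular school.
\end{itemize}
We let $n\to\infty$ along values that make all capacities integers, and then let $\eta\to0$ and $M\to\infty$. Terms that vanish in this limit are written $o(1)$. The target's share is $c_0+\sum_{a\ge1}c_a+o(1)$. Define a tier's \emph{contribution} as the value of its schools times the probability that one she lists there is open when she arrives. Her payoff is at most the sum of the contributions.

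Once the earlier tiers are full, every ordinary student applies to tier $a$. By induction and the law of large numbers, with probability tending to one, tier $a$ is full by time $T_a$ and its popular schools are full by time $T_{a-1}+2\tau_a/3$, up to errors that vanish as $n\to\infty$. Also $T_{a-1}/\tau_a=O(\eta)$, and $k$ given schools of a double tier are all popular with probability $(2/3)^k+o(1)$. So listing $k$ schools of tier $a$ contributes at most
\begin{equation}\label{e:tier}
c_a\min\{k,1\}+o(1)\ \text{ if it is single},\qquad c_a\,g(k)+o(1)\ \text{ if it is double},
\end{equation}
where $g(0)=0$ and $g(k)=1-\frac13(\frac23)^k$ for $k\ge1$.

\begin{proposition}\label{p:cover}
In the general priority model, the guarantee of Cover is at most $\min\{\frac{\ell+2}{\ell+5},\frac{23}{27}\}$, even if all students are tied. In particular, it is strictly below that of Reveal for every $\ell\ge2$.
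\end{proposition}

\begin{proof}
For $\ell=1$, use Example \ref{x:tight}. For $\ell\ge2$, write $\ell=2d+f+1$ with integers $d,f\ge0$. Take $d$ double tiers with $c_a=81/4$, take $f$ single tiers with $c_a=1$, and set $c_0=6$. The bottom consists of single-seat schools. Each is valued by exactly one ordinary student, its owner, and the owners are distinct.

Suppose that the target lists $k$ bottom schools. All are closed if their owners arrive after the upper tiers have filled and before she does. This event has probability $1/(k+1)-o(1)$. So the bottom contributes at most $6k/(k+1)+o(1)$. For all integers $k\ge0$,
\[
\frac{81}4g(k)\le\frac{69}4+(k-2),\qquad \min\{k,1\}\le1+(k-1),\qquad\frac{6k}{k+1}\le3+(k-1).
\]
Indeed, each left side is concave on the integers, and equality holds at two consecutive integers. Summing over the tiers, any list of at most $\ell$ schools yields at most $69d/4+f+3+o(1)$. The guarantee is therefore at most
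\[
\frac{69d/4+f+3}{81d/4+f+6}.
\]
For $d=0$ this equals $(\ell+2)/(\ell+5)$. For $f\in\{0,1\}$ it is at most $23/27$.
\end{proof}

Coarse disclosure has the same weakness. For even $\ell$, take $\ell/2$ double tiers and $c_0=0$. If students learn only their decile, all upper tiers fill within the first decile, and the same calculation bounds the guarantee by $23/27$.

\subsection{Symmetric model}

We now assume that everyone is tied, that types are i.i.d.\ from an arbitrary finite distribution, and that all students use the same strategy. Rankings may differ across types. The share of type $v$ is $b=\sum_sq_sv_s/n$.

Let $x_\ell$ solve $x'=1-x^\ell$ with $x(0)=0$, and put $r_\ell=x_\ell(1)$. Equivalently,
\[
\int_0^{r_\ell}\frac{dx}{1-x^\ell}=1 .
\]
Thus $r_1=1-1/e$ and $r_2=\tanh1$. Since $x_\ell(t)<t$ for $t>0$, we have $1-r_\ell=\int_0^1x_\ell(t)^\ell dt<1/(\ell+1)$.

We use two results of \cite{FV}. First, if $n$ students submit independent, uniformly random lists of length $\ell$ to $n$ single-seat schools, the expected matched fraction under serial dictatorship tends to $r_\ell$. Second, the last student's limiting match probability $1-r_\ell^\ell$ tends to $1/2$ as $\ell\to\infty$. Hence $1-r_\ell\sim(\ln2)/\ell$.

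\begin{proposition}\label{p:symreveal}
In the symmetric model:\\
(1) In every symmetric BNE under Reveal, every type has payoff at least $(r_\ell-O(n^{-1/5}))b$, where the implied constant depends only on $\ell$. For $\ell=1$, the payoff is at least $(1-1/e)b$ for every $n$.\\
(2) For each $n>\ell$ there is a market in which, under every disclosure policy, some symmetric BNE gives some type a fraction of her share that tends to $r_\ell$ as $n\to\infty$.\\
(3) If every capacity is at least $q\ge2$, then in every symmetric BNE under Reveal every type has payoff at least $\big(1-O(\sqrt{(\ln q)/q})\big)b$. The implied constant is absolute.
\end{proposition}

We prepare the proof with two lemmas. Fix a symmetric BNE under Reveal. The lists $L_1,\dots,L_n$ submitted at positions $1,\dots,n$ are independent. Label the seats of each school and fill them in the order of their labels. For a set $B$ of seats, let $N_B(t)$ be the number taken by the first $t$ students.

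Fix a type $v$, and let $V_t$ be her expected utility from an optimal list against the state left by the first $t-1$ students. Then $V_1\ge\dots\ge V_{n+1}$, and her payoff is $\frac1n\sum_{t=1}^nV_t$. Since $L_t$ is independent of this state, she can imitate it by drawing a list from the same distribution and reordering it. Therefore
\begin{equation}\label{e:imitate}
V_t\ \ge\ \E\big[\text{value to $v$ of the seat taken at position $t$}\big].
\end{equation}
If all seats fill, as in HZ's model, \eqref{e:imitate} already gives her the full share. The difficulty lies in the seats that stay empty.

\begin{lemma}\label{l:var}
For any family of disjoint sets of seats, $\sum_B\Var N_B(t)\le t$.
\end{lemma}

\begin{proof}
Compare the actual run with the run that omits position $u$. At every step, the actual run has taken the same seats and at most one more. To see this, note that a later student chooses differently only if the extra seat has closed the school that she picks in the shorter run. The shorter run then takes that seat, and the actual run takes at most one other.

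Write $N_B^u(t)$ for the count without position $u$. We have shown that $\sum_B(N_B(t)-N_B^u(t))^2\le1$. The Efron--Stein inequality \cite[Section 3.1]{BLM} gives $\Var N_B(t)\le\sum_{u\le t}\E(N_B(t)-N_B^u(t))^2$. Sum over $B$.
\end{proof}

\begin{lemma}\label{l:pot}
Partition the seats into groups $B$. Let $w_B$ be the least value of a seat in $B$, and let $y_B(t)=\E N_B(t)/|B|$. Let $r\in(0,1)$, and let each $h_B$ be continuous and nonincreasing on $[0,1]$ and positive on $[0,r]$. Suppose that
\begin{equation}\label{e:h}
V_{t+1}\ge w_B\,h_B(y_B(t))\qquad\text{for all $B$ and }t=0,\dots,n .
\end{equation}
Put $\Theta=\sum_B|B|\int_0^rdx/h_B(x)$. Then
\[
\sum_{t=1}^nV_t\ \ge\ \frac{r\sum_B|B|w_B}{\max\{1,\Theta/n\}} .
\]
\end{lemma}

\begin{proof}
Let $p=V_{n+1}$. Define $\psi_B(x)=(w_B-p/h_B(x))_+$ where $h_B(x)>0$, and $\psi_B(x)=0$ elsewhere. This function is nonincreasing, and by \eqref{e:h} it vanishes from $y_B(n)$ onward. Also by \eqref{e:h},
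\[
\psi_B(y_B(t-1))\le w_B(1-p/V_t),
\]
where $p/V_t$ is read as $0$ if $p=0$. Position $t$ takes a seat of $B$ with probability $\Delta_B(t)=|B|(y_B(t)-y_B(t-1))$. By \eqref{e:imitate}, $\sum_B\Delta_B(t)w_B\le V_t$. Hence
\[
\sum_B\Delta_B(t)\,\psi_B(y_B(t-1))\le V_t-p .
\]
Sum over $t$. Left Riemann sums of a nonincreasing function are at least its integral, so
\[
\sum_{t=1}^nV_t-np\ \ge\ \sum_B|B|\int_0^1\psi_B(x)\,dx\ \ge\ r\sum_B|B|w_B-p\,\Theta .
\]
The claim follows because $0\le p\le\frac1n\sum_{t=1}^nV_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:symreveal}]
(1) A group consisting of one seat satisfies \eqref{e:h} with $h_B(x)=1-x$, because she can list its school. For $\ell=1$, use only such groups and take $r=1-1/e$. Then $\Theta=n$, and Lemma \ref{l:pot} gives the claim.

For general $\ell$, we may assume that $n$ is large. Order the seat values as $w_1\ge\dots\ge w_n$, and put $K=\lceil n^{3/5}\rceil$ and $J=\lceil n^{1/5}\rceil$. Keep the first $JK$ seats as singletons. Cut the rest into consecutive blocks of $K$ seats, and keep the remainder as singletons.

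Consider a block $B$, and let $X=N_B(t)/K$. Listing the schools of $\ell$ independent, uniformly random seats of $B$ gives $V_{t+1}\ge w_B(1-\E X^\ell)$. By Taylor's theorem and Lemma \ref{l:var},
\[
\E X^\ell\le y_B(t)^\ell+\tfrac12\ell^2\Var X\le y_B(t)^\ell+\beta,\qquad\text{where }\beta=\frac{\ell^2n}{2K^2}=O(n^{-1/5}).
\]
So \eqref{e:h} holds with $h_B(x)=1-x^\ell-\beta$. Take $r=r_\ell$. The integral in $\Theta$ is $1+O(\beta)$ for a block and $O(1)$ for each of the $O(n^{4/5})$ singletons. Thus $\Theta/n\le1+O(n^{-1/5})$. The losses from rounding values down within blocks telescope:
\[
nb-\sum_B|B|w_B\le Kw_{JK+1}\le nb/J .
\]
Lemma \ref{l:pot} now gives the claim.

(2) Take $n$ single-seat schools. With probability $1/2$, a student values a uniformly random ordered set of $\ell$ schools and lists it. Otherwise, she values all schools at $1$ and submits a uniformly random list of length $\ell$. Conditional on the lottery, the set of closed schools has a permutation-invariant distribution at every position. So these strategies form a BNE under every policy. The second type has share $1$. Her payoff is the expected matched fraction, which tends to $r_\ell$.

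(3) Fix $t$ and $\kappa>0$. Let $z_s$ and $\sigma_s^2$ be the mean and variance of the number of empty seats at $s$ after $t$ students. If $z_s>0$, the Cauchy--Schwarz inequality shows that $s$ is open with probability at least $z_s^2/(z_s^2+\sigma_s^2)$. So if $V_{t+1}\le p<v_s$, then
\[
z_s\le\sigma_s\sqrt{\frac p{v_s-p}}\le\frac{\sigma_s^2}{4\kappa q}+\frac{\kappa q_sp}{v_s-p}.
\]
We have $0\le z_s\le q_s$ and $\sum_s(q_s-z_s)\le t$. Together with Lemma \ref{l:var}, this shows that $V_{t+1}\le p$ implies
\[
t\Big(1+\frac1{4\kappa q}\Big)\ \ge\ \widetilde D(p):=\sum_{s:\,v_s>p}q_s\Big(1-\frac{\kappa p}{v_s-p}\Big)_+ .
\]
As in Proposition \ref{p:reveal}, count the positions at which this inequality fails and integrate over $p$. Her payoff is at least
\[
\frac{\int_0^\infty\widetilde D(p)\,dp}{n\,(1+1/(4\kappa q))}=\frac{1-\kappa\ln(1+1/\kappa)}{1+1/(4\kappa q)}\,b .
\]
Take $\kappa=(q\ln q)^{-1/2}$.
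\end{proof}

Under Cover, the worst-case loss is of order $1/\sqrt\ell$, and its leading constant can be found exactly.

\begin{proposition}\label{p:symcover}
In the symmetric model, under Cover:\\
(1) In every symmetric BNE of every market, every type has payoff at least $\big(1-\frac1{\sqrt{e\ell}}-\frac2\ell\big)b$.\\
(2) There are arbitrarily large markets with a symmetric BNE in which some type has payoff at most $\big(1-\frac1{\sqrt{e\ell}}+O(\frac{\ln^2\ell}{\ell})\big)b$.\\
(3) For every $\ell$, the guarantee is at most $\frac{\ell}{\ell+1}$, even if all students have the same ranking and all capacities exceed any given bound.
\end{proposition}

\begin{proof}
(1) The claim is trivial for $\ell=1$. Otherwise, put $k=\lceil\sqrt{\ell/e}\,\rceil+1$, so that $2\le k\le\ell$. Consider the following deviation. Draw a list $L$ from the equilibrium distribution of a student's list, averaged over types. Regard it as $\ell$ slots, some possibly empty, and erase $k$ slots chosen uniformly at random. Add the schools of $k$ independent, uniformly random seats, and sort the list by value.

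Fix $u\ge0$. Let $B$ be the set of seats worth more than $u$, and let $\tau=|B|/n$. It suffices to show that the deviation obtains a seat of $B$ with probability at least $(1-1/\sqrt{e\ell}-2/\ell)\tau$, since we can then integrate over $u$.

Consider the reference run in which she submits $L$ itself. All $n$ lists are then i.i.d. Condition on the sequence of lists in lottery order. Her position in this sequence is uniform. Let $\rho n$ seats of $B$ be empty at the end of this run, and let $Yn$ be empty at her turn. Let $I$ indicate that she takes a seat of $B$ in it.

Her deviation does not affect earlier students. It succeeds if $I=1$ and the school she takes is not erased, or if an added seat is an empty seat of $B$. Given her position, it therefore succeeds with probability at least
\[
I+(1-I)\big(1-(1-Y)^k\big)-\frac k\ell I(1-Y)^k .
\]
We always have $Y\ge\rho$. At the $(\tau-\rho)n$ positions with $I=1$, the variable $Y$ takes each of the values $\rho+1/n,\dots,\tau$ once. Averaging over positions, the success probability falls short of $\tau$ by at most
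\begin{equation}\label{e:short}
\rho(1-\rho)^k-(1-\tau)\big(1-(1-\rho)^k\big)+\frac k\ell\min\Big\{\tau,\frac1{k+1}\Big\}.
\end{equation}
If $\tau\le1-1/k$, then $1-(1-\rho)^k\ge k\rho(1-\rho)^k$ shows that \eqref{e:short} is at most $\tau k/\ell$. If $\tau>1-1/k$, then $\rho(1-\rho)^k\le1/(ek)$ shows that it is at most $\tau(1/e+k/\ell)/(k-1)$. By the choice of $k$, both bounds are at most $\tau(1/\sqrt{e\ell}+2/\ell)$.

\smallskip
For (2) and (3) we use tiered markets with single tiers only. Each student independently has the target type with probability $\varepsilon$, and is ordinary otherwise. Fix truthful lists for the ordinary types. The remaining finite symmetric game has a symmetric equilibrium, which is a BNE of the market. We let $\varepsilon\to0$ before taking the other limits. So it suffices to bound the target's best payoff when all other students are ordinary.

(2) Let $\ell$ be large, and put
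\[
\rho=\sqrt{e/\ell},\qquad\lambda=\ln(1/\rho),\qquad\gamma=1-(1-\rho)/\lambda\in(0,1).
\]
Let $j$ be the least integer with $\gamma^j\le\rho^2$, so that $j=O(\ln^2\ell)$. Take $\ell-j$ single tiers with $c_a=1/\ell$, and set $c_0=1$. The target's share is $2-j/\ell+o(1)$. The bottom consists of $N=(1-T_H)n$ single-seat schools. Divide them into levels $i=1,\dots,j$ containing, up to rounding, the fractions
\[
\mu_i=\frac{\gamma^{i-1}(1-\gamma)}{1-\gamma^j}.
\]
Each ordinary student independently values one uniformly random school in each level, and prefers earlier levels.

The first $T_Hn$ students fill the upper tiers. Consider the next $t_0N$ students, where $t_0=(1-\rho)/(1-\gamma^j)\le1/(1+\rho)$. We claim that, as $n\to\infty$, the number of them who reach level $i$ is asymptotic in probability to $t_0\gamma^{i-1}N=\lambda\mu_iN$. This holds for $i=1$. Those who reach level $i$ apply there independently and uniformly, so they fill a fraction of it tending to $1-e^{-\lambda}=1-\rho$. The number who continue is then asymptotic to $(\lambda-1+\rho)\mu_iN=t_0\gamma^iN$, which proves the claim.

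Thus, after these students, a fraction $1-\rho+o(1)$ of every level is closed. The distribution of the closed set is invariant under separate permutations of the levels. So any $k\le\ell$ given bottom schools are all closed with probability $(1-\rho)^k+o(1)$. The target arrives after these students with probability $1-t_0-o(1)\ge\rho(1-\rho)-o(1)$. By \eqref{e:tier}, a list with $k$ bottom schools yields at most
\[
\frac{\ell-k}{\ell}+1-\rho(1-\rho)^{k+1}+o(1).
\]
Use $e^{-x}\ge(2-x)/e$ with $x=-k\ln(1-\rho)\le k\rho/(1-\rho)$. Since $\rho^2/e=1/\ell$, we obtain
\[
\rho(1-\rho)^{k+1}\ge\frac{2\rho(1-\rho)}e-\frac k\ell .
\]
So every list yields at most $2-2\rho(1-\rho)/e+o(1)$. Dividing by the share gives the claim, because $\rho/e=1/\sqrt{e\ell}$.

(3) Take $\ell$ single tiers, let the bottom be one school, and set $c_0=c_1=\dots=c_\ell=1$. Ordinary students value the bottom school at $0$. Both types rank the schools in the same way, and all capacities grow with $n$. The target's share is $\ell+1+o(1)$. By \eqref{e:tier}, each school she lists contributes at most $1+o(1)$, so her payoff is at most $\ell+o(1)$.
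\end{proof}

Equating the losses $(\ln2)/\ell$ and $1/\sqrt{e\ell'}$ shows that Cover matches the large-market guarantee of Reveal only at list length
\[
\ell'\sim\frac{\ell^2}{e\ln^22}\approx0.77\,\ell^2 .
\]

Proposition \ref{p:symcover} also quantifies the comparison in HZ's own model, where Reveal pays every type exactly $b$. Switching from Cover to Reveal multiplies a type's payoff by at most $1+1/\sqrt{e\ell}+O(1/\ell)$, and the factor can be arbitrarily close to $1+1/\ell$.

\section{Conclusion}

Revealing the lottery need not improve every market, but it protects every student. Her own number secures $\ell/(\ell+1)$ of her share under all preferences and priorities, and $r_\ell$ of it in large symmetric markets. No other information about the lottery improves either constant, and concealment falls short of both, except possibly for the first when $\ell=1$.

These are worst-case statements. The markets that are worst for Cover involve widely dispersed utilities, so typical gaps may be much smaller. Two questions remain open. We do not know whether the error term in Proposition \ref{p:symreveal}(1) can be removed for $\ell\ge2$. We have also bounded the guarantee of Cover in the general model only from above.

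\end{document}
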